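\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fr}{\mathfrak}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ups}{\Upsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
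\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Non--metric affine holonomies on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible non--metric holonomy Lie algebras of
torsion free connections occur on compact manifolds. All of them do,
except for a family in dimension four and the special symplectic
algebras which belong to simple Lie algebras of Hermitian type.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The irreducible holonomies of torsion free connections which are not
locally symmetric have been known since 1999. The classification was
begun by M.~Berger \cite{Berger} and completed by S.~Merkulov and
L.~Schwachh\"ofer \cite{MS}, see also R.~Bryant's report
\cite{Bryant}. Most of the existence proofs are local, and it is
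natural to ask which entries of the list occur on compact manifolds,
compare with the appendix of \cite{Verbitsky}.

The most general answer in the non--metric case is due to A.~\v Cap
\cite{Cap}. For a $|1|$--graded simple Lie algebra
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, he used Weyl connections on a
generalized flag manifold to realize $\fg_0$ and its semisimple part
$\fg_0^{ss}$. Among hypercomplex holonomies, $\fr{gl}(2,\HH)$ was
realized by A.~Soldatenkov \cite{Soldatenkov} and $\fr{gl}(6,\HH)$ in
\cite{BFGV}. In the negative direction, L.~Schwachh\"ofer
\cite{Schwachhoefer} excluded the holonomy group $SL(2,\R)$ acting on
$S^3\R^2$. M.~Cahen and L.~Schwachh\"ofer \cite{CS} proved that
special symplectic connections on compact \emph{simply connected}
manifolds are symmetric.

In this article we settle the question for all non--metric holonomy
Lie algebras. We call $\fh\subset\fr{gl}(V)$ \emph{non--metric} if it
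preserves no nonzero symmetric bilinear form on the real vector space
$V$. Manifolds are connected and have no boundary.

\begin{thm}\label{main}
Let $\fh\subset\fr{gl}(V)$ be an irreducible non--metric holonomy Lie
algebra of a torsion free connection. Then $\fh$ is the holonomy Lie
algebra of a torsion free connection on a compact manifold if and only
if it is none of the following:
\begin{enumerate}
\item $\ft\oplus\fr{su}(2)$ on $\C^2$, where $\ft\subset\C$ is a real
line different from $i\R$;
\item $\fr{sl}(2,\R)\oplus\fr{so}(k)$ on $\R^2\otimes\R^k$ with
$k\geq3$, $\fr{sp}(1)\oplus\fr{so}^*(2k)$ on $\HH^k$ with $k\geq2$,
$\fr{su}(1,5)$ on $\R^{20}$, or $\fr{spin}(2,10)$ on $\R^{32}$.
\end{enumerate}
\end{thm}

The connections in question are never locally symmetric, since
irreducible symmetric spaces are metric \cite[Chapter XI]{KN}. In
particular, $\fr{gl}(n,\HH)$ and $\fr{sl}(n,\HH)$ occur for all
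$n\geq2$, and so do all special symplectic algebras not listed in (2).
The latter are realized on solvmanifolds whose parallel symplectic form
is defined only up to locally constant factors, so there is no
conflict with \cite{Schwachhoefer}. The algebras in (2) are excluded by
a rigidity theorem with no hypothesis on the fundamental group.

\begin{thm}\label{rigid}
Let $\fh$ be one of the algebras in part (2) of Theorem \ref{main}.
Consider a torsion free connection on a compact manifold whose holonomy
Lie algebra lies in $\fh$ and whose holonomy group normalizes $\fh$.
Then the connection is locally symmetric.
\end{thm}

Section \ref{2} collects the background, Section \ref{3} contains the
examples, and Section \ref{4} the obstructions.

\section{Non--metric holonomies and special symplectic connections}
\label{2}

We write $\K$ for $\R$ or $\C$. The classification can be arranged as
follows, see \cite{MS} with its addendum, and Tables II--IV of
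\cite{Bryant}.

\begin{prop}\label{list}
Every irreducible non--metric holonomy Lie algebra appears in Table 1.
Here $\ft$ is a real subspace of the center of $\fg_0$ in line (A), and
of $\C$ in line (D).
\end{prop}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & $\fh$ & $V$\\ \hline\hline
(A) & $\ft\oplus\fg_0^{ss}$, $\fg$ real or complex $|1|$--graded simple
 & $\fg_{-1}$\\ \hline
(B) & $\fr{sp}(2n,\K)$ & $\K^{2n}$\\ \hline
(C) & $\fr{gl}(2,\K)$, \ $\K\oplus\fr{sp}(4,\K)$ & $S^3\K^2\cong\K^4$\\
\hline
(D) & $\ft\oplus\fr{sl}(2,\R)$, \ $\ft\oplus\fr{su}(2)$ & $\C^2$\\ \hline
(E) & $\fr{sl}(n,\HH)$, \ $\fr{gl}(n,\HH)$, $n\geq2$ & $\HH^n$\\ \hline
(F) & special symplectic, see below & $\K^{2n}$\\ \hline
\end{tabular}
\caption{Irreducible non--metric holonomy Lie algebras}
\end{table}

For line (F) we follow \cite{CS}, including the normalizations. Let
$\fg$ be a simple Lie algebra over $\K$, not of type $A$ or $C$, which
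contains a long root vector of its complexification. Then
$$
\fg=\fr{sl}(2,\K)\oplus\fh\oplus(\K^2\otimes V),\qquad
\fr{sl}(2,\K)=S^2\K^2,
$$
where $\fh$ is semisimple and $V$ is absolutely irreducible. These
$\fh$ make up line (F). A unimodular basis $e_\pm$ of $\K^2$ gives a
grading with $\fg_{\pm2}=\K e_\pm^2$ and $\fg_{\pm1}=e_\pm\otimes V$.
The bracket induces a symplectic form $\om$ on $V$ and a map
$\circ:S^2V\to\fh$. For a suitable multiple $(\ ,\ )$ of the Killing
form $B$ and all $A\in\fh$ we have $(A,v\circ w)=\om(Av,w)$, and
\begin{equation}\label{adams}
(v\circ w)z-(v\circ z)w=2\om(w,z)v-\om(v,w)z+\om(v,z)w.
\end{equation}
The algebras in part (2) of Theorem \ref{main} belong to the algebras
$\fg$ of Hermitian type, namely $\fr{so}(k+2,2)$, $\fr{so}^*(2k+4)$,
$E_{6(-14)}$ and $E_{7(-25)}$.

Let $G$ and $H\subset GL(V)$ be connected groups with Lie algebras
$\fg$ and $\fh$. Let $\cO$ be the cone $\Ad(G)e_+^2$. For $a\in\fg$ put
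$\cO_a=\{x\in\cO:(a,x)=1\}$. A \emph{frame} at $x\in\cO_a$ is an
element $g\in G$ with $\Ad(g)e_+^2=x$ and
\begin{equation}\label{slice}
\Ad(g^{-1})a=\tfrac12e_-^2+\rho+e_+\otimes u+\tfrac12fe_+^2,
\qquad \rho\in\fh,\ u\in V,\ f\in\K.
\end{equation}

\begin{prop}[\cite{CS}]\label{model}
The local leaf spaces of the flow of $a$ on $\cO_a$ carry a torsion
free connection with holonomy Lie algebra in $\fh$. A constant multiple
$\om$ of the reduced symplectic form of $\cO$ is parallel. The
soldering and connection forms are the components in $e_-\otimes V$ and
$\fh$ of the Maurer--Cartan form, once its $\fg_{-2}$--component has
been removed by subtracting a multiple of \eqref{slice}. We have
\begin{gather}
R(\xi,\eta)=R_\rho(\xi,\eta):=2\om(\xi,\eta)\rho+\xi\circ\rho\eta
-\eta\circ\rho\xi,\notag\\
\nabla_\xi\rho=u\circ\xi,\qquad \nabla_\xi u=(\rho^2+f)\xi,\qquad
df(\xi)=-2(\rho,u\circ\xi).\label{structure}
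\end{gather}
Every torsion free connection with holonomy Lie algebra in $\fh$ is
locally of this form, for one conjugacy class of $a$.
\end{prop}

We note some consequences. The connection is locally symmetric if and
only if $u=0$. By \eqref{slice}, $\frac12[a,x]$ is the grading element
of the frame, and $\ad_a^3x$ induces the tangent vector $6u$. Invariant
functions and equivariant vector fields built from the pair $(a,x)$
depend only on $(\rho,u,f)$, so they are globally defined if the
holonomy group lies in $H$. Replacing $a$ by $a/c$ leaves the
connection unchanged and replaces $\om$ by $c\om$.

An element $b$ commuting with $a$ induces an affine vector field, whose
Hamiltonian is a constant multiple of $\mu_b(x)=(b,x)$. At a critical
point of $\mu_b$ with value $c$, the element $b-ca$ commutes with $x$
and $a$, so it lies in $\fh$. It is then the linearization of the
vector field, and the Hessian of $\mu_b$ is a fixed nonzero multiple of
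$\om((b-ca)\,\cdot\,,\cdot\,)$.

Let $\be$ be the root of $\fg_2$ and let $\al$ be a long root of
$\fg_1$, over $\C$ if necessary. With coroots $h_\al$ and $h_\be$, the
element $D=2h_\al-h_\be\in\fh$ has eigenspace decompositions
\begin{equation}\label{D}
V=V_3\oplus V_1\oplus V_{-1}\oplus V_{-3},\qquad
\fh=\fh_2\oplus\fh_0\oplus\fh_{-2}.
\end{equation}
Here $V_3$ is a highest weight line, and $V_3\circ V_{-3}$ is spanned
by $D$.

\begin{lem}\label{full}
If $u\neq0$ at some point, then the holonomy Lie algebra equals $\fh$.
\end{lem}
\begin{proof}
The holonomy Lie algebra contains the values of
$\nabla_\xi R=R_{u\circ\xi}$. We complexify and consider those $v\in V$
for which the values of all $R_{v\circ\xi}$ do not generate $\fh$. They
form a closed invariant cone. If this cone is nonzero, it contains
$0\neq v\in V_3$. So it suffices to show that the values of $R_D$
generate $\fh$.

For $\xi\in V_{-1}$ we have $R_D(v,\xi)=-4v\circ\xi$. A nonzero element
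of $\fh_{-2}$ has weight $-1$ for $h_\al$, so it does not annihilate
$v$. By duality $v\circ V_{-1}=\fh_2$, and in the same way we obtain
$\fh_{-2}$. These two spaces generate $\fh$, since $D$ has a nonzero
component in each simple ideal.
\end{proof}

\begin{lem}\label{solvable}
Consider a left invariant connection on a solvable Lie group, with
connection form $\La$ in a left invariant frame. If the values of $\La$
generate a reductive Lie algebra $\fl$, then the holonomy Lie algebra
lies between $[\fl,\fl]$ and $\fl$.
\end{lem}
\begin{proof}
The holonomy Lie algebra is the ideal of $\fl$ generated by the values
of the curvature \cite[Chapter X]{KN}. Modulo this ideal $\La$ is a
homomorphism, so the quotient is solvable.
\end{proof}

\section{Realizing affine holonomies}\label{3}

We go through Table 1. The next proposition uses Weyl connections as in
\cite{Cap}, but on a torus.

\begin{prop}\label{tori}
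The algebras in lines (A) and (B) occur on tori, except possibly when
$\fg$ is complex and $\ft=0$.
\end{prop}
\begin{proof}
Consider connections $d+\ep\Gamma$ on a torus covered by $V$, with
holonomy Lie algebra in $\fh$. The curvature is
$\ep\,d\Gamma+O(\ep^2)$, and parallel transport along a fixed path
tends to the identity as $\ep\to0$. So if the values of $d\Gamma$ at
finitely many points span $\fh$, the holonomy Lie algebra is $\fh$ for
small $\ep\neq0$.

For (B), let $\Gamma$ be given by a smooth function $S$ with values in
the symmetric $\K$--trilinear forms. If $dS=\xi\otimes\eta^3$ at a
point, then $d\Gamma$ is a multiple of $(\xi\wedge\eta)\otimes\eta^2$
there. The elements $\eta^2$ span $\fh$.

For (A), put $\Gamma_\xi=[\xi,\Ups]$, where $\Ups$ is a function with
values in $\fg_1\cong V^*$, viewed as a one--form. This is torsion
free. The central component of the curvature is a real multiple of
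$d\Ups$ times the grading element. We take $\Ups$ arbitrary if $\ft$ is
the whole center, $\Ups=d\varphi$ if $\fg$ is real and $\ft=0$, and
$\Ups=ic\,\partial\varphi$ if $\fg$ is complex and $\ft=\R c$. Here
$\varphi$ is a real function. Then the holonomy Lie algebra lies in
$\fh$.

In each case, the derivative of $\Ups$ at a point can be any symmetric
$\K$--bilinear form $P$. The values $[P\xi,\eta]-[P\eta,\xi]$ of the
resulting forms $d\Gamma$ span $\fg_0^{ss}$ by the first lemma of
\cite[Section 3]{Cap}. At further points we make the values of $d\Ups$
span $\ft$.
\end{proof}

For complex $\fg$, an exact Weyl connection removes only the real part
of the center. In fact, no Weyl connection on the flag manifold has
holonomy Lie algebra $\fg_0^{ss}$, because the first Chern class is
nonzero. So this case needs a different manifold.

\begin{prop}\label{nil}
For complex $\fg$, the algebra $\fg_0^{ss}$ occurs on a compact
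nilmanifold.
\end{prop}
\begin{proof}
We make all choices in a Chevalley form of $\fg$ over $\mathbb Q$. Take
$Z\in\fg_1$ with $[\fg_0,Z]=\fg_1$, and complete it to an
$\fr{sl}_2$--triple $(Z,h,e)$ with $e\in\fg_{-1}$. Then $\ad h$ has
eigenvalues in $\{1,2\}$ on $\fg_1$. Write $V=V'\oplus V''$ for the
eigenspaces for $-1$ and $-2$, and write $\fg_0^j$ for the eigenspaces
in $\fg_0$. Then $\fg_0^{1}=[V',Z]$, and $\ad Z$ maps $\fg_0^{-1}$
isomorphically onto $(V')^*\subset\fg_1$. Moreover, $\fg_0^{-1}$ maps
$V'$ to $V''$ and annihilates $V''$ and $(V')^*$.

Choose a symmetric isomorphism $Q:V'\to(V')^*$, and define
$T:V'\to\fg_0^{-1}$ by $[T(y'),Z]=Qy'$. The affine maps
$x\mapsto\exp(T(y'))x+y'+y''$ form a nilpotent group which acts simply
transitively on $V$. Being defined over $\mathbb Q$, this complex group
has a cocompact lattice. It preserves the closed holomorphic one--form
$\Ups(x)=Z+Qx'$, and hence the connection $d+[\,\cdot\,,\Ups]$. As in
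the previous proof, the holonomy Lie algebra lies in $\fg_0^{ss}$.

The left invariant connection form is $\La(\xi)=T(\xi')+[\xi,Z]$. The
algebra $\fl$ generated by its values contains $h$. So it is generated
by $\fg_0^{\pm1}$ and $[V'',Z]$. The centralizer of the triple in
$\fg_0$ normalizes these spaces and is complementary to their sum. Thus
$\fl$ is an ideal of $\fg_0$. Its orthogonal complement is an ideal
annihilating $Z$, and so vanishes because $\fg_1$ is faithful and
irreducible. Now apply Lemma \ref{solvable}.
\end{proof}

The first connection in the next proof is, locally, that of Bryant's
equation $y''''=(y''')^{4/3}$, see \cite{Bryant2,Nurowski}. We only
need that it is left invariant on a nilpotent group.

\begin{prop}\label{cubics}
The algebras in line (C) occur on compact nilmanifolds.
\end{prop}
\begin{proof}
Consider the nilpotent group over $\K$ with structure equations
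$$
d\theta_0=d\theta_3=0,\qquad d\theta_1=9\theta_2\wedge\theta_0,\qquad
d\theta_2=18\theta_3\wedge\theta_0.
$$
It has a cocompact lattice. View $V$ as the polynomials of degree at
most three in $t$, and put $\theta=\sum\theta_jt^j$ and
$$
\La=6\theta_0\,\partial_t+2\theta_1(3-t\partial_t)
+\theta_2(3t-t^2\partial_t).
$$
Comparing coefficients gives $d\theta+\La\wedge\theta=0$. The values of
$\La$ generate $\fr{gl}(2,\K)$, and the curvature has trace
$12d\theta_1\neq0$. By Lemma \ref{solvable}, the holonomy Lie algebra
is $\fr{gl}(2,\K)$.

We have $\K\oplus\fr{sp}(4,\K)=\fr{gl}(2,\K)\oplus S^6\K^2$, so
$\fr{gl}(2,\K)$ is a maximal real subalgebra. Modify the connection in
a small ball by a symmetric trilinear form, as for line (B), which
vanishes at a point $p$. We can change the curvature at $p$ by a large
multiple of $\sum_{j=1}^5(\xi_j\wedge\eta_j)\otimes\eta_j^2$, where
both families of factors are linearly independent. Then the curvature
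at $p$ has rank at least five over $\K$. The new holonomy Lie algebra
still contains $\fr{gl}(2,\K)$, and it is strictly larger.
\end{proof}

The second construction below twists a flat structure by an abelian
instanton, in the spirit of \cite{Joyce2}.

\begin{prop}\label{four}
The algebras $\C\oplus\fr{su}(2)$, $\C\oplus\fr{sl}(2,\R)$ and
$\R c\oplus\fr{sl}(2,\R)$ with $c\notin\R\cup i\R$ occur on the
four--torus.
\end{prop}
\begin{proof}
A Hermitian metric of any signature on a complex surface has a Weyl
connection which preserves the complex structure \cite{Vaisman}. On a
complex torus, choose a metric whose Lee form is not closed, and which
on some ball is K\"ahler with constant nonzero holomorphic sectional
curvature. This realizes the first two algebras.

For the third, let $c=\la+2\pi i$ with $\la\neq0$. Let $M$ be the
quotient of $(\C^*)^2$ by the maps multiplying one coordinate by
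$e^\la$. The vector field $K=cz$ descends to $M$ and preserves the
angles $\ell_j=\arg z_j-\frac{2\pi}\la\log|z_j|$. For small $\ep$ put
$$
\al=\tfrac\ep\la\textstyle\sum_j\cos\ell_j\,d\log|z_j|,\qquad
\Phi=\al(K),\qquad\tilde\al=\al/(1-\Phi),\qquad\theta=dz+K\tilde\al.
$$
Write $d\al=(1-\Phi)\sum\be_j\,i\,dz_j\wedge d\bar z_j$. Then $\be_j$
is a nowhere vanishing real multiple of $\ep\sin\ell_j$. From
$\iota_Kd\al=-d\Phi$ we obtain
$$
d\tilde\al=(d\al+\tilde\al\wedge\iota_Kd\al)/(1-\Phi)
=\textstyle\sum_j\be_j\,i\,\theta_j\wedge\bar\theta_j.
$$
Hence $d\theta+(c\tilde\al+\varphi)\wedge\theta=0$ for the real matrix
of one--forms $\varphi_{kj}=2\be_j\Re(iK_k\bar\theta_j)$. This defines
a torsion free connection on $M$. Since
$\tr\varphi=\iota_Kd\al/(1-\Phi)=d\log(1-\Phi)$ is closed, the holonomy
Lie algebra lies in $\R c\oplus\fr{sl}(2,\R)$. It projects onto $\R c$
because $d\tilde\al\neq0$.

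At $z=(1,e^{c/4})$ both $\be_j$ vanish, so the curvature is $d\varphi$.
To first order in $\ep$, its entry $d\varphi_{kj}$ is a nonzero
multiple of $\Im(\bar c\,dz_j/z_j)\wedge\Re(icz_k\,d\bar z_j)$. This is
zero for $k=j$, and a nonzero multiple of $i\,dz_j\wedge d\bar z_j$ for
$k\neq j$. So for small $\ep\neq0$ the holonomy Lie algebra contains
elements close to the two off--diagonal matrix units. Their iterated
brackets span $\fr{sl}(2,\R)$.
\end{proof}

For line (E) we use Joyce's hypercomplex quotient \cite{Joyce1}, and we
need the curvature of its connection. Let $\HH$ act on $\HH^N$ from the
right, where $N=n+k$. Fix a real $k\times N$ matrix $(a_{rj})$, and put
$h_r(v,w)=\sum_ja_{rj}\bar v_jiw_j$. Let $A_1,\dots,A_k$ be complex
diagonal matrices whose real parts are scalar. Where all $h_r(q,q)$
vanish, the matrix $\Phi_{rs}=h_r(q,A_sq)$ is real. Let $Z$ be the part
of this zero set on which it has an inverse $\Phi^{sr}$. Summing over
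repeated indices, put
$$
\cH_q=\{v:h_r(q,v)=0\text{ for all }r\},\qquad
\Pi w=w-A_sq\,\Phi^{sr}h_r(q,w).
$$
Then $\Pi$ is an $\HH$--linear projection onto $\cH_q$, and $T_qZ$ is
the direct sum of $\cH_q$ and the real span of the $A_sq$. On the local
quotients of $Z$ by the flows of the $A_s$, define
$\nabla_XY=\Pi\,dY(X)$ for invariant sections of $\cH$. This connection
is torsion free and $\HH$--linear. We have
$dY(X)=\nabla_XY-A_sq\,\Phi^{sr}h_r(X,Y)$ and $dY(A_sq)=A_sY$. With
$C^r=\Phi^{sr}\Pi A_s$, flatness of $d$ gives
\begin{equation}\label{curv}
R(X,Y)v=C^rX\,h_r(Y,v)-C^rY\,h_r(X,v)-2C^rv\,\Re h_r(X,Y).
\end{equation}

If all $A_s$ are imaginary, then $R$ has zero real trace. Indeed,
$\Re\tr C^r=0$ because $h_r(q,A_sA_tq)$ is imaginary. Moreover, the
forms $h_r(\,\cdot\,,A_s\,\cdot\,)$ are Hermitian, which makes the sum
$\Re h_r(Y,C^rX)$ symmetric in $X$ and $Y$.

The position vector $q$ lies in $\cH_q$ and satisfies $\nabla_Xq=X$.
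Hence $R(\,\cdot\,,\cdot\,)q=0$ and
$(\nabla_XR)(\,\cdot\,,\cdot\,)q=-R(\,\cdot\,,\cdot\,)X$. So $\nabla$
is not locally symmetric unless it is flat. By the lists in \cite{MS},
an irreducible holonomy Lie algebra of $\nabla$ must be some
$\fr{sp}(p,p')$, or $\fr{sl}(n,\HH)$, or $\fr{gl}(n,\HH)$.

\begin{prop}\label{hyper}
The algebras in line (E) occur on compact manifolds.
\end{prop}
\begin{proof}
First let $A_r=i\operatorname{diag}(a_{rj})$. Assume that the columns
of $a$ are integral, that any $k$ of them are independent, and that any
$k+1$ generate $\Z^k$. A point of $Z$ has at least $k+1$ nonzero
coordinates, so $T^k$ acts freely. The quotient is a hyperk\"ahler cone
over a compact manifold with finite fundamental group, compare with
\cite{BGMR}. Take $q\in Z$ supported in the first $k+1$ coordinates,
and let $X$ be the last basis vector. Then \eqref{curv} gives
$R(X,iX)X=4\Phi^{sr}a_{sN}a_{rN}\,iX\neq0$. A cone over a complete
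manifold is flat or irreducible \cite{Gallot}, so the holonomy Lie
algebra is $\fr{sp}(n)$.

We now vary the data. The connections are analytic, so their holonomy
Lie algebras are spanned by the values of $R$ and its covariant
derivatives at one point. If the data converge, then a subsequence of
the holonomy Lie algebras converges to a Lie algebra which contains
that of the limit. In particular, irreducibility persists under small
perturbations.

\emph{The algebra $\fr{gl}(n,\HH)$.} Take $k=1$, $a_{1j}=1$ and
$A_1=i+\ep$ for small $\ep\neq0$. The quotient is diffeomorphic to the
intersection of $Z$ with the unit sphere. For $q$ and $X$ as above,
$\Re\tr C^1=(n-1)\ep/\Phi_{11}$, and hence
$\Re\tr R(X,iX)=2n\ep/\Phi_{11}\neq0$. So we obtain $\fr{gl}(n,\HH)$.

\emph{The algebra $\fr{sl}(n,\HH)$ for $n\geq4$.} Write $n=n_1+n_2$
with $n_1,n_2\geq2$, and $q=(q',q'')\in\HH^{n_1+1}\oplus\HH^{n_2+1}$.
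Let $h_1$ and $h_2$ have coefficients one on the first and second
summand, respectively, and zero on the other. Let $P'$ and $P''$ be the
projections to the last coordinate of each summand, and put
$$
A_1=(i,-\ep iP''),\qquad A_2=(\ep iP',i).
$$
Then $\Phi$ is invertible whenever $q'\neq0$ and $q''\neq0$. Each of
$q'$ and $q''$ then has at least two nonzero coordinates, so $T^2$ acts
freely if $\ep\in\Z$. Dividing also by the dilations of $q'$ and of
$q''$ by $2$, we obtain a compact manifold.

We have $\cH=\cH'\oplus\cH''$, and for $\ep=0$ the holonomy Lie algebra
is $\fr{sp}(n_1)\oplus\fr{sp}(n_2)$. For $X=(0,q'')$ and $Y\in\cH'$,
formula \eqref{curv} reads
$$
R(X,Y)v=\ep|q'|^{-2}\,\Pi(0,iP''q'')\,h_1(Y,v)+O(\ep^2).
$$
So for generic $q$, a limit of the holonomy Lie algebras as $\ep\to0$
contains a nonzero element of $L_\HH(\cH',\cH'')$. By symmetry it also
meets $L_\HH(\cH'',\cH')$. These spaces are irreducible under
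$\fr{sp}(n_1)\oplus\fr{sp}(n_2)$, and together they generate
$\fr{sl}(n,\HH)$. Thus the holonomy Lie algebra is $\fr{sl}(n,\HH)$ for
some $\ep$. The covariant derivatives of $R$ at $q$ are rational in
$\ep$, so this holds for all but finitely many $\ep$, and hence for
some integer.

\emph{The algebra $\fr{sl}(n,\HH)$ for $n=2,3$.} Let $k=2$ and
$A_r=i\operatorname{diag}(p_{rj})$, where the columns of $p$ are the
first $N$ of $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$, $(1,2)$. For $a=p$ we
are in the hyperk\"ahler case. Choose $a$ close to $p$, such that the
first four columns of $a$ and of $p$ have different cross ratios. Then
$Z/T^2$ is a cone over a compact manifold with finite fundamental
group, and its quotient by a dilation is compact. The holonomy is
irreducible, so we only have to exclude a parallel hyper--Hermitian
metric on the universal cover.

Such a metric gives a parallel holomorphic symplectic form $\Omega$,
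unique up to scale. Let $K_j$ generate left multiplication of $q_j$ by
$e^{it}$. Its flow is periodic, so it preserves $\Omega$. The function
$f_j=\Omega(K_j,q)$ satisfies $df_j=2\iota_{K_j}\Omega$. It is
holomorphic, invariant under all $K_l$, and homogeneous of degree two.

Write $q_j=u_j+\mathbf jw_j$ with $u_j,w_j\in\C$, and put $z_j=u_jw_j$.
The map $z$ is holomorphic on the quotient and has values in
$\ker a\otimes\C$. There are points with $z=0$ and all $q_j\neq0$. Near
them $z$ is a submersion, and the $K_l$ span its kernel over $\C$. So
$f_j$ is a holomorphic function of $z$ near $0$. By homogeneity it is
linear, and by analyticity this holds globally. As $f_j$ vanishes where
$q_j=0$, we get $f_j=c_jz_j$ with $c_j\neq0$. The relations
$\sum_jp_{rj}K_j=0$ now show that $(p_{rj}c_j)$ and $a$ have the same
row space. This contradicts the choice of cross ratios.
\end{proof}

\begin{prop}\label{solv}
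If $\fg$ is complex, or real and not of Hermitian type, then the
algebra $\fh$ in line (F) occurs on a compact solvmanifold.
\end{prop}
\begin{proof}
In the real case, the restricted root system has type $B_r$ or $D_r$
with $r\geq3$, or is exceptional, and its long roots have multiplicity
one. So \eqref{D} is always defined over $\K$. The map
$v\mapsto\ad_{e_+\otimes v}^3e_-^2$ is a cubic form on $V_1$ with
values in $e_+\otimes V_3$. It is nonzero. To see this, complexify and
place $\al$ and $\be$ in a subsystem of type $G_2$, $B_3$ or $D_4$.
There the form is a nonzero multiple of $t_1^3$, $t_1^2t_2$ or
$t_1t_2t_3$ in root coordinates. Choose $v\in V_1$ on which it does not
vanish, and put $a=e_+\otimes v$.

The Heisenberg group $\exp(\fg_1\oplus\fg_2)$ acts freely on its open
orbit through $[e_-^2]$ in the projectivized cone. On this orbit
$(a,\,\cdot\,)$ is a nonzero multiple of $\om(v,w)$, where
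$e_+\otimes w$ is the $\fg_1$--coordinate. The subalgebra
$$
\hat{\fr s}=\K D\oplus(e_+\otimes v^\perp)\oplus\fg_2
$$
has $\K a$ as an ideal. Its nilradical acts simply transitively on the
level sets of $\om(v,w)$, and $D$ rescales this function. So
$\hat{\fr s}$ acts locally simply transitively near a point $x\in\cO_a$
of this orbit. Rescaling $a$ does not change the connection in
Proposition \ref{model}. Hence we obtain a left invariant connection on
the simply connected group $S$ with Lie algebra $\hat{\fr s}/\K a$.

The element $\ad_a^3x$ is nonzero and lies in $\fg_1\oplus\fg_2$, so it
does not fix $[x]$. It is orthogonal to $x$, so its value at $[x]$ lies
in the contact hyperplane. Thus $u\neq0$, and Lemma \ref{full} applies.

Finally, $S$ is the semidirect product of $\K D$ with the Heisenberg
group of $v^\perp/\K v$. This space is a sum of symplectic planes on
which $D$ has eigenvalues $\pm1$ or $\pm3$. For
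$t=\log\frac{3+\sqrt5}2$, the map $\exp(tD)$ has integer trace on each
plane. It therefore preserves a lattice on which $\om$ is integral. For
$\K=\R$ this gives a cocompact lattice in $S$. For $\K=\C$ we tensor
with $\Z[i]$ and replace $\Z tD$ by $(\Z t+2\pi i\Z)D$.
\end{proof}

\section{Obstructions on compact manifolds}\label{4}

The first obstruction is a standard argument, known for $\ft=\R$ from
hyper--Hermitian geometry, see \cite{Boyer}.

\begin{prop}\label{su2}
The algebras in part (1) of Theorem \ref{main} do not occur on compact
manifolds.
\end{prop}
\begin{proof}
Such a connection is a Weyl connection of an oriented conformal
structure, and locally there is a parallel complex structure. The real
trace of the curvature is an exact two--form $F$, and the complex trace
is a constant nonzero multiple of $F$. The Bianchi identity shows that
the complex trace has no $(0,2)$--part, so $F$ has type $(1,1)$. A
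local fundamental form satisfies $d\om=\theta\wedge\om$, with $d\theta$
a nonzero multiple of $F$. Hence $F\wedge\om=0$, and $F$ is
anti--self--dual. Now $\int F\wedge F=0$ gives $F=0$. This is
impossible since $\ft\neq i\R$.
\end{proof}

We turn to Theorem \ref{rigid}. From now on $\fg$ is of Hermitian type,
$M$ is compact of dimension $2n$, and $a$ is as in Proposition
\ref{model}. Passing to a finite cover, we may assume that the holonomy
group lies in $\R_+\cdot H$. If it does not lie in $H$, then $a$ is
conjugate to $ca$ for some positive $c\neq1$, so $a$ is nilpotent. We
distinguish three cases according to the Jordan decomposition of $a$.

Suppose first that $a$ is nilpotent. Complete it to an
$\fr{sl}_2$--triple $(a,h,a^-)$, and let $m$ be the largest eigenvalue
of $\ad h$. We use standard facts on nilpotent orbits from \cite{CM}.

\begin{lem}\label{top}
If $m\geq3$, then $F(x)=(x,\ad_a^mx)$ does not vanish identically on
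$\cO$. Moreover $m\leq n+2$, unless $\fg=\fr{so}(5,2)$ and $m=6$.
\end{lem}
\begin{proof}
In $\fr{so}(N,2)$, the condition $m\geq3$ forces the Jordan type
$(3,3,1,\dots)$ or $(5,1,\dots)$. Then $m$ is $4$ or $6$, the
$m$--eigenspace is a long root space, and $n=N-2$. In the other cases
$\fg$ is simply laced, with restricted root system $C_r$ or $BC_r$.
The simple roots take values at most two on a dominant conjugate of
$h$, so $m\leq4r-2$ or $m\leq4r$, respectively. This gives
$m\leq2k+2=n+2$ for $\fr{so}^*(2k+4)$. For the exceptional algebras it
gives $m\leq8$ with $n=10$, and $m\leq10$ with $n=16$.

Choose a Cartan involution $\vartheta$ with $\vartheta a=-a^-$. Let
$\fr k$ be its fixed algebra, and let $z$ span the center of $\fr k$.
The maximal compact subgroup is transitive on the rays of $\cO$. Hence
\begin{equation}\label{norm}
B(x,\vartheta x)=c\,B(z,x)^2
\end{equation}
for a constant $c\neq0$, on $\cO$ and therefore on the closure of its
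complexification. The $(-m)$--eigenspace $W$ of $\ad h$ contains
nonzero limits of points of $\cO$. By \eqref{norm}, $B(z,\,\cdot\,)$ is
nonzero on $W$.

The Cayley transform $\ga=\exp\ad\frac{\pi i}4(a+a^-)$ satisfies
$\vartheta\ga=\ga^{-1}\vartheta$, and $\ga^2$ is a nonzero multiple of
$\ad_a^m$ on $W$. The space $\ga W_\C$ is an eigenspace of
$a-a^-\in\fr k$. So it is spanned by root vectors for a compact Cartan
subalgebra. These are eigenvectors of $\vartheta$, and they are long by
the first paragraph. For one of them, say $e$, the element
$x=\ga^{-1}e$ has $B(z,x)\neq0$. Since $\vartheta x=\pm\ga^2x$,
equation \eqref{norm} shows that $F(x)\neq0$.
\end{proof}

\begin{prop}\label{nilpotent}
If $a$ is nilpotent, then $u=0$.
\end{prop}
\begin{proof}
If $m\leq2$, then $\ad_a^3=0$ and we are done. Suppose that $m\geq3$,
and consider the vector field $\tilde X(x)=[\ad_a^{m-1}x,x]$ on $\cO$.
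Then $\tilde X\mu_a=F$. Since $2m-2>m$, the grading by $h$ gives
$$
\tilde XF=2([\ad_a^mx,\ad_a^{m-1}x],x)=0,\qquad
\dv\tilde X=-\tr(\ad_a^{m-1}\ad_x)=0.
$$
The Euler field $E$ of $\cO$ has divergence $n+1$. The field
$\tilde X/\mu_a-(F/\mu_a^2)E$ preserves $\mu_a$. It induces a vector
field $X$ on the universal cover of $M$, with
$$
XF=-2F^2,\qquad \dv X=-(n+2)F.
$$
A deck transformation multiplying $\om$ by $c$ multiplies $F$ and $X$
by $c^{2-m}$. Put $s=n/(m-2)$. On the open set where $F\neq0$ we have
\begin{equation}\label{stokes}
d\bigl(|F|^sF^{-1}\iota_X\om^n\bigr)=-(n+2s)|F|^s\om^n,
\end{equation}
and both sides descend to $M$.

Choose a positive function $\varphi$ which transforms like $F$, and put
$\psi=|F|/\varphi$. Then $\psi$ is a function on $M$, and
$|X\psi|\leq C\varphi\psi$. Integrate \eqref{stokes} against a cutoff
$\chi(\psi/\delta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on
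$[2,\infty)$. The error term is bounded by a constant times the
integral of $\psi^{s-1}$ over $\{\delta\leq\psi\leq2\delta\}$. This
tends to zero with $\delta$ if $s\geq1$.

By Lemma \ref{top}, the only other case is $\fg=\fr{so}(5,2)$ with
$s=3/4$. Here $F$ is a multiple of $\mu_b^2$, where $b$ spans the
$m$--eigenspace and so commutes with $a$. At a critical zero of
$\mu_b$, the Hessian has the rank of $b\in\fh$ on $V$, which is at
least two. So $|\mu_b|^{-1/2}$, and hence $\psi^{s-1}$, is locally
integrable, and the error again tends to zero.

We conclude that $\int_M|F|^s\om^n=0$. This contradicts Lemma
\ref{top}, since $F$ is analytic on $\cO$.
\end{proof}

In the remaining two cases the holonomy group lies in $H$.

\begin{prop}\label{mixed}
The element $a$ is semisimple or nilpotent.
\end{prop}
\begin{proof}
Suppose that both Jordan components $a_s$ and $a_n$ are nonzero. Open
subsets of $\cO$ span $\fg$, so $\mu_{a_s}$ is a nonconstant function
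on $M$. At a critical point with value $c$, the element $(1-c)a_s-ca_n$
commutes with $x$, and so do its Jordan components. As $[a,x]\neq0$, we
get $c\in\{0,1\}$. Thus the minimum is $0$ and the maximum is $1$.

At a minimum, the linearization $a_s$ is semisimple and
$\om(a_s\,\cdot\,,\cdot\,)$ is semidefinite. So it generates a
relatively compact group. The affine transformations fixing a point
form a closed subgroup of the linear group of the tangent space. Hence
the flow of $a_s$ preserves a Riemannian metric on $M$. But at a
maximum its linearization is the nonzero nilpotent element $-a_n$.
\end{proof}

Let $a$ be semisimple, with centralizer $\fl$. The following lemma
replaces geodesic completeness, which we cannot assume. In each of our
four families there is a complex structure $J_0\in\fh$ such that
$(J_0,v\circ v)=\om(J_0v,v)$ is definite. It spans the component in
$\fh$ of the center of $\fr k$, for an adapted Cartan involution. Hence
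$v\mapsto v\circ v$ is proper.

\begin{lem}\label{limit}
Fix real numbers $\ka\neq0$ and $f_*$, and a semisimple $\rho_*\in\fh$.
Let $Z\subset M$ be the set of points at which $u\circ u$ is nilpotent
and, in some frame,
$$
\rho=\rho_*+\tfrac1{2\ka}u\circ u,\quad [\rho_*,u\circ u]=0,\quad
f=f_*,\quad(\rho_*^2+f_*)u=\ka u.
$$
Then $u$ vanishes on $Z$.
\end{lem}
\begin{proof}
The orbit of $\rho_*$ is closed, so $Z$ is compact. Let $Q\subset H$ be
the centralizer of $\rho_*$, with reductive Lie algebra $\fr q$. If the
claim fails, choose a value $v\neq0$ of $u$ in such a frame whose
$Q$--orbit has minimal dimension. Let $O\subset Z$ be the set of points
where this orbit occurs. The boundary of $Qv$ consists of smaller
orbits, so $O$ is closed in $\{u\neq0\}$.

Complete $\nu=v\circ v$ to an $\fr{sl}_2$--triple $(\nu,h,\nu^-)$ in
$\fr q$. The vectors $\exp(t\nu)v$ and $e^{-t}\exp(th)v$ have square
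$\nu$, so they are bounded. Hence $\nu v=0$ and $hv=v$. Likewise, the
centralizer $Q_\nu$ of $\nu$ acts on the span of $Q_\nu v$ through a
compact group. Since $Q_\nu$ is unimodular, so is the stabilizer $Q_v$.
Its Lie algebra $\fr q_v$ contains $\nu$, commutes with $\nu$, and is
stable under $\ad h$. Therefore $\tau=\tr(\ad h|_{\fr q_v})>0$.

The frames in which $(\rho,u,f)=(\rho_*+\nu/2\ka,v,f_*)$ form a
principal $Q_v$--bundle over $O$. By Proposition \ref{model}, its total
space is locally a Lie group with the reductive Lie algebra $\fl/\R a$,
where we conjugate $a$ to the element \eqref{slice}. So $O$ is a
submanifold with an invariant density. By \eqref{structure}, the flow
of $u$ preserves $O$. It lifts to the flow of the left invariant field
with soldering component $v$ and connection component $\ka h$. This
element acts on $\fr q_v$ by $\ka\ad h$. So the flow at time $s$
multiplies the density on $O$ by $e^{\ka\tau s}$.

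Fix a Riemannian metric on $M$. On $Z$ we have $\nabla_uu=\ka u$, so
the derivative of $|u|^2$ along $u$ is $2\ka|u|^2+O(|u|^3)$. For small
$\delta>0$, the set $O\cap\{|u|\geq\delta\}$ is compact and has
positive volume. For $\ka s>0$ the flow maps it into itself and
increases its volume, which is absurd.
\end{proof}

Next we find a zero of $u$. The argument uses the symplectic cross
section at a maximum of the norm of a moment map, as is familiar for
compact groups. We call a weight of $V_\C$ \emph{long} if it comes from
a long root of $\fg_1$.

\begin{lem}\label{point}
If $u$ does not vanish identically, there is a point $p$ with $u(p)=0$
and $f(p)\neq0$ at which $\rho$ is semisimple, and there are vectors
$e_1,e_2\in T_pM$ and $\la\in\R$ with $\la^2\neq f(p)$ such that
$$
\om(e_1,e_2)=1,\quad\rho e_1=\la e_2,\quad\rho e_2=-\la e_1,
$$
and $e_1-ie_2$ is a long weight vector.
\end{lem}
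\begin{proof}
Write $y_0$ for the orthogonal projection of $y\in\fg$ to $\fl$. Let
$\cE(y)$ be the sum of the squared moduli of the eigenvalues of
$\ad y$. Then $\cE(x_0)$ is a continuous function on $M$. It is
positive, since $(a,x_0)=1$ and $a$ is central in $\fl$. Let $p$ be a
maximum, represented by $x\in\cO_a$. Let $\si$ be the semisimple part
of $x_0$. Let $\si^*$ be the hyperbolic part of $\si$ minus its
elliptic part. Both have the same centralizer $\fr m$ in $\fl$.

Since $\ad x_0$ is invertible on $\fr m^\perp\subset\fl$, the set
$Y=\{y\in\cO_a:y_0\in\fr m\}$ is a submanifold near $x$. It yields an
$\om$--orthogonal splitting $T_pM=\fr m^\perp\cdot p\oplus\cY$, where
$\cY$ is tangent to the image of $Y$. For $y\in Y$ near $x$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{CSI}
B(\si^*,y)=B(\si^*,y_0)\leq\sqrt{\cE(\si)\cE(y_0)}\leq\cE(\si).
\end{equation}
Equality holds throughout exactly if $y_0$ has semisimple part $\si$,
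as it does for $y=x$. The derivative of $\mu_{\si^*}$ along
$\fr m^\perp\cdot p$ vanishes too. So $p$ is a critical point of
$\mu_{\si^*}$, with value $c\neq0$. The semisimple element
$b=\si^*-ca$ lies in $\fh$, and $\om(b\,\cdot\,,\cdot\,)$ is
semidefinite on $\cY$.

Because $\ad_x^2$ has rank one, $x$ is a long root vector of a single
simple ideal $\fg'$ of the centralizer of $b$. Let $\cO'$ be its orbit
in $\fg'$, and write $a=a'+a''$ with $a'\in\fg'$ and $[a'',\fg']=0$.
Points $y\in\cO'\cap\cO_a$ near $x$ lie in $Y$ and satisfy $(b,y)=0$.
So they give equality in \eqref{CSI}. By Zariski density,
$y_0-(a,y)\si$ is nilpotent on the whole complexification of $\cO'$.

Take a Cartan subalgebra of $\fg'_\C$ containing $a'$, and a long root
$\ga$ with $\ga(a')\neq0$. The point $y=e_\ga+h_\ga-e_{-\ga}$ has
$y_0=h_\ga$, and $\si$ commutes with $\fg'\cap\fl$. Hence
$h_\ga=(a,h_\ga)\si$. So exactly one pair $\pm\ga$ of long roots is
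nonzero on $a'$. In particular $\ga$ is not a sum of two long roots.
Therefore $\fg'=\fr{sp}(2j,\R)$ for some $j\geq1$, and $a'$ is a
multiple of $h_\ga$.

Along $\cO'\cap\cO_a$, formula \eqref{slice} splits with
$\rho=\rho'+a''$, where $\rho'$ and $e_+\otimes u$ lie in $\fg'$. Now
$a'\in S^2\R^{2j}$ is semisimple of rank two. So $f\neq0$, and the
vanishing of the Schur complement says that $\rho'$ is a universal
multiple of $u\circ u/f$. This is nilpotent and annihilates $u$.
Differentiating along $u$ with \eqref{structure} gives
$\rho'=u\circ u/2f$. If $j\geq2$, then $\nabla u=f$ in the directions
of $\cO'$ at any zero of $u$, so there are such points with $u\neq0$.
This contradicts Lemma \ref{limit} for $\rho_*=a''$ and $\ka=f$.

Thus $j=1$. At $p$ we get $u=0$, $f\neq0$ and $\rho=a''$. Both $\si$
and $\si^*$ are multiples of $a'$, so $b=-c\rho$. As
$\fg'=\fr{sl}(2,\R)$ is an ideal in the centralizer of $b$, the map
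$\rho$ is invertible on $V$. Moreover,
$$
\fr m^\perp=\fl\cap(\R^2\otimes V)
=\{e_-\otimes\xi+e_+\otimes\rho\xi:(\rho^2+f)\xi=0\}.
$$
Hence $\cY=\im(\rho^2+f)$, and $\om(\rho\,\cdot\,,\cdot\,)$ is definite
on $\cY$.

By \eqref{structure}, the pair $(u,\rho^2+f)$ satisfies a homogeneous
linear differential equation along every curve. Since $u\not\equiv0$,
we get $\cY\neq0$. Take a Cartan subalgebra of $\fh_\C$ containing
$\rho$. We claim that $\cY_\C$ contains a long weight vector. Short
weights occur only for $\fr{so}(N,2)$ with $N$ odd, and they are
midpoints of long weights. If all long weights had values
$\pm\sqrt{-f}$ on $\rho$, then so would the short ones, as $\rho$ is
invertible. This would mean $\cY=0$.

So let $v=e_1-ie_2\in\cY_\C$ be a long weight vector. By definiteness,
$\rho v=i\la v$ with $\la$ real, and $\om(v,\bar v)\neq0$. We rescale
$v$, and conjugate it if necessary, to get $\om(e_1,e_2)=1$.
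\end{proof}

The last step shows that the geodesics in the plane of $e_1$ and $e_2$
would sweep out a sphere with a cone point. The cubic which appears is
analogous to the characteristic polynomial in Bryant's study of
Bochner--K\"ahler metrics \cite{Bryant3}.

\begin{prop}\label{semisimple}
If $a$ is semisimple, then $u=0$.
\end{prop}
\begin{proof}
Suppose not, and take the data of Lemma \ref{point}. Write $\rho_0$ and
$f_0$ for the values at $p$. A long weight vector $v$ has $v\circ v=0$,
so $e_1\circ e_1=e_2\circ e_2$ and $e_1\circ e_2=0$. Put
$J=-\frac13e_1\circ e_1$. By \eqref{adams}, $Je_1=e_2$ and $Je_2=-e_1$.
The element $J$ commutes with $\rho_0$. It is semisimple, being a
multiple of the $\fh$--component of the bracket of the long root
vectors $e_+\otimes v$ and $e_-\otimes\bar v$, which span an
$\fr{sl}_2$ with that bracket.

Consider the geodesic with initial velocity $e_1$, and a parallel frame
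along it. The equations \eqref{structure} are solved by
$\rho=\rho_0+(r-\la)J$ and $u=we_1$, where
$$
r'=-3w,\qquad w'=f-r^2,\qquad f'=2rw,\qquad r(0)=\la,\quad w(0)=0.
$$
This gives $f=f_0-(r^2-\la^2)/3$ and
$$
9w^2=P(r):=\tfrac83(r-\la)\bigl((r+\tfrac\la2)^2-\tfrac94f_0\bigr),
\qquad w'=-\tfrac16P'(r),\qquad w''=8rw.
$$
The roots of $P$ are distinct, since $f_0\neq0$ and $f_0\neq\la^2$.

For small $t>0$ we have $w\neq0$, so the geodesic runs along an
integral curve of $u$. This curve exists for all values of its
parameter $s$, and $dr/ds=-P(r)/3$. Since $r$ cannot blow up, it tends
to an adjacent real root $\la_1$ of $P$, as $t$ tends to a finite value
$t_1$. Put
$$
\ka=-\tfrac16P'(\la_1),\qquad\rho_*=\rho_0+(\la_1-\la)J,\qquad
f_*=\ka+\la_1^2.
$$
Along the curve $u\circ u=-\frac13P(r)J$. So its eigenvalues tend to
zero, and $\rho-\rho_*$ is $u\circ u$ times a scalar tending to
$1/2\ka$. All limit points of the curve therefore lie in the set $Z$ of
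Lemma \ref{limit}. Hence $|u|\to0$ for a Riemannian metric on $M$. We
also have $\nabla_uu=(f-r^2)u$, with $f-r^2\to\ka$ and
$\ka s\to-\infty$. So $|u|$ decays exponentially in $s$, and the curve
converges. Thus the geodesic extends to $t=t_1$.

The same holds for every initial velocity $\exp(\phi J)e_1$, with the
same functions $r$ and $w$. Let $e_1(t,\phi)$ and $e_2(t,\phi)$ be the
parallel transports of the rotated vectors. On their span,
$R(e_1,e_2)=8rJ$. So the variation field in the direction of $\phi$ is
$j(t)e_2$ with $j=w/w'(0)$. Integrating the curvature along the
geodesics gives
$$
\nabla_\phi e_1=j'(t)e_2,\qquad\nabla_\phi e_2=-j'(t)e_1.
$$
Since $j(t_1)=0$, all the geodesics meet in one point at time $t_1$.
Their velocities there turn with constant speed
$d=j'(t_1)=P'(\la_1)/P'(\la)\neq0$. They are $2\pi$--periodic in
$\phi$, so $d$ is an integer. Distinct geodesics have distinct final
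velocities, so $|d|=1$. But if $\la_2$ is the third root of $P$, then
$|d|=|\la_1-\la_2|/|\la-\la_2|$. This is not $1$, because $\la_2$ does
not lie between $\la$ and $\la_1$.
\end{proof}

Propositions \ref{nilpotent}, \ref{mixed} and \ref{semisimple} prove
Theorem \ref{rigid}. If $u=0$, then $\rho$ is parallel. So the holonomy
Lie algebra either is zero or centralizes a nonzero element of $\fh$,
and in neither case is it $\fh$. Together with Proposition \ref{su2},
this excludes the algebras listed in Theorem \ref{main}. By Proposition
\ref{list}, all others are realized in Section \ref{3}. This completes
the proof of Theorem \ref{main}.

\subsection*{Remark}
As in \cite{Cap}, we have prescribed the holonomy Lie algebra, and so
the restricted holonomy group. The full holonomy groups of our examples
need not be connected. In particular, the examples for $\fr{sl}(n,\HH)$
and for line (F) carry no parallel volume form, and we do not decide
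whether $SL(n,\HH)$ itself is the full holonomy group of a compact
manifold. The metric holonomies are not addressed by Theorem
\ref{main}.

\begin{thebibliography}{99}

\bibitem{Berger} M.~Berger, \emph{Sur les groupes d'holonomie
homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es
riemanniennes}, Bull. Soc. Math. France \textbf{83} (1955), 279--330.

\bibitem{Boyer} C.~P.~Boyer, \emph{A note on hyperhermitian
four--manifolds}, Proc. Amer. Math. Soc. \textbf{102} (1988), 157--164.

\bibitem{BGMR} C.~P.~Boyer, K.~Galicki, B.~M.~Mann and E.~G.~Rees,
\emph{Compact 3--Sasakian 7--manifolds with arbitrary second Betti
number}, Invent. Math. \textbf{131} (1998), 321--344.

\bibitem{BFGV} B.~Brienza, U.~Fowdar, G.~Gentili and L.~Vezzoni,
\emph{The holonomy of the Obata connection on Joyce hypercomplex
manifolds}, arXiv:2509.07722.

\bibitem{Bryant2} R.~L.~Bryant, \emph{Two exotic holonomies in
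dimension four, path geometries, and twistor theory}, Proc. Sympos.
Pure Math. \textbf{53} (1991), 33--88.

\bibitem{Bryant} R.~L.~Bryant, \emph{Recent advances in the theory of
holonomy}, Ast\'erisque \textbf{266} (2000), 351--374.

\bibitem{Bryant3} R.~L.~Bryant, \emph{Bochner--K\"ahler metrics},
J. Amer. Math. Soc. \textbf{14} (2001), 623--715.

\bibitem{CS} M.~Cahen and L.~J.~Schwachh\"ofer, \emph{Special
symplectic connections}, J. Differential Geom. \textbf{83} (2009),
229--271.

\bibitem{Cap} A.~\v Cap, \emph{AHS--structures and affine holonomies},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1073--1080.

\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent
orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{Gallot} S.~Gallot, \emph{\'Equations diff\'erentielles
caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{12} (1979), 235--267.

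\bibitem{Joyce1} D.~Joyce, \emph{The hypercomplex quotient and the
quaternionic quotient}, Math. Ann. \textbf{290} (1991), 323--340.

\bibitem{Joyce2} D.~Joyce, \emph{Compact hypercomplex and quaternionic
manifolds}, J. Differential Geom. \textbf{35} (1992), 743--761.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of
differential geometry II}, Interscience, 1969.

\bibitem{MS} S.~Merkulov and L.~Schwachh\"ofer, \emph{Classification of
irreducible holonomies of torsion--free affine connections}, Ann. of
Math. \textbf{150} (1999), 77--149; addendum, 1177--1179.

\bibitem{Nurowski} P.~Nurowski, \emph{Comment on $GL(2,\R)$ geometry of
4th order ODE's}, arXiv:0710.1658.

\bibitem{Schwachhoefer} L.~J.~Schwachh\"ofer, \emph{Connections with
exotic holonomy}, Trans. Amer. Math. Soc. \textbf{345} (1994),
293--321.

\bibitem{Soldatenkov} A.~Soldatenkov, \emph{Holonomy of the Obata
connection on $SU(3)$}, arXiv:1104.2085.

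\bibitem{Vaisman} I.~Vaisman, \emph{On locally conformal almost
K\"ahler manifolds}, Israel J. Math. \textbf{24} (1976), 338--351.

\bibitem{Verbitsky} M.~Verbitsky, \emph{Hypercomplex manifolds with
trivial canonical bundle and their holonomy}, arXiv:math/0406537.

\end{thebibliography}

\end{document}
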